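\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lm}{Lemma}[section]
\newtheorem{prop}[lm]{Proposition}
\newtheorem{teo}[lm]{Theorem}
\theoremstyle{definition}
\newtheorem{oss}[lm]{Remark}
\newtheorem{defi}[lm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\title[A short proof of H\"older continuity]{A short proof of H\"older continuity\\ for a nonlinear fractional diffusion equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the space-time H\"older estimates of Brasco, Lindgren and Str\"omqvist for the parabolic fractional $p$-Laplace equation, for all $p\ge2$ and $0<s<1$. It rests on one energy inequality for the difference of two solutions, obtained with a weight of Bernstein type. We use no Moser iteration, no previously known continuity and no viscosity theory. The only result quoted is Morrey's embedding.
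\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The problem}
Let $p\ge 2$ and $0<s<1$. We consider bounded weak solutions of
\begin{equation}\label{eq}
\partial_t u+(-\Delta_p)^s u=0,
\end{equation}
where
\[
(-\Delta_p)^s u(x)=2\,\mathrm{P.V.}\int_{\R^N}\frac{|u(x)-u(y)|^{p-2}\,(u(x)-u(y))}{|x-y|^{N+sp}}\,dy.
\]
Brasco, Lindgren and Str\"omqvist \cite{BLS} showed that such solutions are H\"older continuous with any exponent below $\Theta$ in space and below $\Gamma$ in time, where
\begin{equation}\label{exponents}
\Theta=\min\left\{\frac{sp}{p-1},\,1\right\},\qquad
\Gamma=\begin{cases}1,&\text{if } sp<p-1,\\[2pt] \dfrac{1}{sp-(p-2)},&\text{if } sp\ge p-1.\end{cases}
\end{equation}
Our aim is to prove their theorem by a direct and elementary argument.

\begin{oss}[Invariances]\label{oss:scaling}
Translates of solutions are solutions. Moreover, if $u$ solves \eqref{eq} and $R,\mathcal M>0$, a change of variables shows that $\mathcal M^{-1}u(Rx,\mathcal M^{2-p}R^{sp}\,t)$ solves \eqref{eq} in the rescaled domain.
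\end{oss}

\subsection{Background and recent developments}
Two methods are known to reach the exponents \eqref{exponents}.

The first is the method of \cite{BLS}, which comes from the elliptic papers \cite{BL,BLSc}. The equation for finite differences is tested with their powers, and two Moser-type iterations are run in succession. One gives the spatial exponents below $s$, and the other uses this information to approach $\Theta$. Right-hand sides and the case $p<2$ were later treated in \cite{T} and \cite{GLT}. Finer finite difference estimates for the stationary equation can be found in \cite{BDLMS,DKLN}.

The second is the Ishii--Lions method, applied to the stationary equation by Biswas and Topp \cite{BT}. Jesus, Sobral and Urbano \cite{JSU} used it to obtain Lipschitz bounds in space, and also time regularity, for $2<p<2/(1-s)$ and tails that are continuous in time. Prasad \cite{P} obtained Lipschitz bounds in space for $sp>p-1$, and observed that his method also gives higher H\"older estimates. Both parabolic proofs start from the H\"older continuity with a small exponent proved in \cite{APT,Li}. They then use a comparison principle to pass from the weak formulation to pointwise inequalities, and bootstrap the exponent by doubling the variables. In their ranges these works prove more than the theorem below, as do the gradient estimates of \cite{GJS}. We do not recover those stronger results.

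\subsection{Main result}
We write $Q_{R,\ell}(x_0,T_0)=B_R(x_0)\times(T_0-\ell,T_0]$. Local weak solutions are defined in Section \ref{sec:weak}. The following is the main theorem of \cite{BLS}.

\begin{teo}\label{main}
Let $p\ge2$ and $0<s<1$, let $\Omega\subset\R^N$ be open and bounded, and let $I=(t_0,t_1]$. Let $u\in L^\infty_{\rm loc}(I;L^\infty(\R^N))$ be a local weak solution of \eqref{eq} in $\Omega\times I$, and let $0<\delta<\Theta$ and $0<\gamma<\Gamma$. Then $u$ has a representative which is locally $\delta$-H\"older continuous in $x$ and locally $\gamma$-H\"older continuous in $t$ on $\Omega\times I$.

Moreover, suppose that $Q_{2R,2R^{sp}}(x_0,T_0)\Subset\Omega\times I$, and put
\[
\mathcal M=\|u\|_{L^\infty(\R^N\times(T_0-R^{sp},T_0])}+1 .
\]
Then all $(x_1,\tau_1),(x_2,\tau_2)\in Q_{R/4,R^{sp}/4}(x_0,T_0)$ satisfy
\begin{equation}\label{estimate}
|u(x_1,\tau_1)-u(x_2,\tau_2)|\le C\,\mathcal M\left(\frac{|x_1-x_2|}{R}\right)^{\delta}
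+C\,\mathcal M^{\gamma(p-2)+1}\left(\frac{|\tau_1-\tau_2|}{R^{sp}}\right)^{\gamma},
\end{equation}
with $C=C(N,s,p,\delta,\gamma)$.
\end{teo}

\subsection{Main ideas of the paper}
Suppose that $|u|\le1$. Let $v$ be a translate of $u$ in space and let $\eta$ be a cut-off function. If we follow the evolution of a power of $W=\eta^p(v-u)$, as in \cite{BLS}, the cut-off creates an error of the type
\[
\iint \frac{|u(x)-u(y)|^{p-2}\,|\eta(x)-\eta(y)|^2}{|x-y|^{N+sp}}\,|v(x)-u(x)|^q\,dx\,dy .
\]
When $sp\ge2$, boundedness of $u$ does not control the integral in $y$. This is why \cite{BLS} has to gain integrability step by step. We follow instead the evolution of
\[
\int(\Lambda+u^2+v^2)\,|W|^q\,dx,\qquad \Lambda\gg1 .
\]
The weight produces the additional positive term $|u(x)-u(y)|^p\,|W|^q$, which absorbs the error. For every $q\ge 2$ at once, and with $r=p+q-2$, we obtain
\begin{equation}\label{intro}
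\sup_t\int|W|^q\,dx+\int\!\!\iint\frac{|W(x,t)-W(y,t)|^{r}}{|x-y|^{N+sp}}\,dx\,dy\,dt\le C\iint|W|^{q-1}\,dx\,dt .
\end{equation}
Now let $\omega(h)$ be the $L^r$ norm of $W$ when $v=u(\cdot+h,\cdot)$. From \eqref{intro} we get
\[
2\,\omega(h)\le\omega(2h)+C\,|h|^{\frac{sp}{r}}\,\omega(h)^{\frac{q-1}{r}}+C\,|h| .
\]
Since $r-(q-1)=p-1$, Young's inequality and a geometric series give $\omega(h)\le C|h|^\alpha$ for all $\alpha<\Theta$. Morrey's embedding with one large $q$ then yields the spatial estimate.

Several ingredients are borrowed. Weighting a derivative by a convex function of the solution is the idea of Bernstein's method \cite{Be}. Its integral form is classical for quasilinear equations \cite{LU}, and a pointwise nonlocal form is developed in \cite{CDV}. Recovering first differences from second ones goes back to Marchaud \cite{M} and is also used in \cite{BLSc,BLS}. That the dissipation of a finite difference controls the difference itself is the principle behind the nonlinear lower bounds of \cite{CV,CTV}. Our time estimate is a shortened form of \cite[Section 6]{BLS}, and the final rescaling is also taken from \cite{BLS}. What we contribute is inequality \eqref{intro}, which we have not found in the literature, and the resulting proof.

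\subsection{Plan of the paper}
Sections \ref{sec:prel} and \ref{sec:weak} contain the notation, the definition of solution and a chain rule. Inequality \eqref{intro} is proved in Section \ref{sec:energy}. Sections \ref{sec:space} and \ref{sec:time} give the estimates in space and in time for solutions bounded by $1$, and Section \ref{sec:main} removes this normalization.

\section{Preliminaries}\label{sec:prel}

\subsection{Notation}
We set
\[
f_h(x)=f(x+h),\qquad \delta_hf=f_h-f,\qquad d\mu=\frac{dx\,dy}{|x-y|^{N+sp}},\qquad J_m(a)=|a|^{m-2}a .
\]
Spatial integrals with no domain are taken over $\R^N$. The positive constants $c,C$ may change from line to line. They depend only on $N,s,p$ and on the exponents in the statement being proved. For $m\ge2$ and $a,b\in\R$ we have
\begin{equation}\label{mv}
J_m(a)-J_m(b)=\kappa\,(a-b),\qquad c\,\max\{|a|,|b|\}^{m-2}\le\kappa\le C\,\max\{|a|,|b|\}^{m-2},
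\end{equation}
where $\kappa=(m-1)\int_0^1|b+\lambda(a-b)|^{m-2}\,d\lambda$, the constants depend only on $m$, and $0^0=1$.

\subsection{Sobolev spaces}
For $0<\sigma<1$ and $q\ge1$, the space $W^{\sigma,q}(U)$ consists of the functions $f\in L^q(U)$ such that
\[
[f]^q_{W^{\sigma,q}(U)}=\iint_{U\times U}\frac{|f(x)-f(y)|^q}{|x-y|^{N+\sigma q}}\,dx\,dy<\infty .
\]
Morrey's embedding \cite[Theorem 8.2]{DNPV} states that, if $B$ is a ball and $\sigma q>N$, then every $f\in W^{\sigma,q}(B)$ has a continuous representative, and
\begin{equation}\label{morrey}
[f]_{C^{\sigma-N/q}(B)}\le C(N,\sigma,q,B)\,\big(\|f\|_{L^q(B)}+[f]_{W^{\sigma,q}(B)}\big).
\end{equation}
We also need a standard bound for translations.

\begin{lm}\label{lm:transl}
For $r\ge1$, $f\in L^r(\R^N)$ and $h\neq0$,
\[
\int|\delta_hf|^r\,dx\le C\,|h|^{sp}\iint|f(x)-f(y)|^r\,d\mu .
\]
\end{lm}

\begin{proof}
Put $g(x)=\int|f(x)-f(y)|^r\,|x-y|^{-N-sp}\,dy$. Every $y\in B_{|h|}(x)$ lies within $2|h|$ of both $x$ and $x+h$. Averaging
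\[
|\delta_hf(x)|^r\le2^{r-1}\big(|f(x+h)-f(y)|^r+|f(x)-f(y)|^r\big)
\]
over these $y$ gives $|\delta_hf(x)|^r\le C|h|^{sp}\,(g(x+h)+g(x))$. Now integrate in $x$.
\end{proof}

\section{Weak formulation}\label{sec:weak}

\subsection{Local weak solutions}
We use the notion of solution of \cite{BLS}. Let $L^{p-1}_{sp}(\R^N)$ be the space $L^{p-1}$ for the measure $(1+|x|^{N+sp})^{-1}dx$, and let
\[
\E(u,\phi)=\iint J_p(u(x)-u(y))\,(\phi(x)-\phi(y))\,d\mu .
\]

\begin{defi}
A function $u$ is a \emph{local weak solution} of \eqref{eq} in $\Omega\times I$ if, for every $[a,b]\subset I$, it belongs to
\[
L^p([a,b];W^{s,p}_{\rm loc}(\Omega))\cap L^{p-1}([a,b];L^{p-1}_{sp}(\R^N))\cap C([a,b];L^2_{\rm loc}(\Omega))
\]
and satisfies
\begin{equation}\label{weak}
\int_\Omega u\,\phi\,dx\,\Big|_{t=a}^{t=b}-\int_a^b\!\!\int_\Omega u\,\partial_t\phi\,dx\,dt+\int_a^b\E(u,\phi)\,dt=0
\end{equation}
for all $\phi\in L^p([a,b];W^{s,p}(\Omega))\cap C^1([a,b];L^2(\Omega))$ with spatial support in a compact subset of $\Omega$.
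\end{defi}

Let $I_0=[-1/2,0]$. We call $u$ a \emph{normalized solution in $B_\rho$} if it is a local weak solution in $B_\rho\times(-1,0]$ and $|u|\le1$ a.e.\ in $\R^N\times I_0$. By continuity in $L^2_{\rm loc}$, we then have $|u(\cdot,t)|\le1$ a.e.\ in $B_\rho$ for every $t\in I_0$.

If $u$ is a normalized solution in $B_{3/2}$ and $\phi\in W^{s,p}(\R^N)$ vanishes outside $B_1$, then for a.e.\ $t\in I_0$
\begin{equation}\label{bound}
\iint|u(x,t)-u(y,t)|^{p-1}\,|\phi(x)-\phi(y)|\,d\mu\le C\,\Big(1+[u(\cdot,t)]^{p-1}_{W^{s,p}(B_{5/4})}\Big)\,\|\phi\|_{W^{s,p}(\R^N)} .
\end{equation}
Indeed, H\"older's inequality applies on $B_{5/4}\times B_{5/4}$. On the complement, the integrand vanishes when $|x-y|<1/4$, and $|u|\le1$ gives the bound $C\|\phi\|_{L^1}$.

\subsection{Regularization and a chain rule}
Fix an even function $0\le\varrho\in C_c^\infty(B_1)$ with integral $1$. For $0<\eps\le1/8$, put $\varrho_\eps=\eps^{-N}\varrho(\cdot/\eps)$ and $f^\eps=f*\varrho_\eps$, with convolution in space only. Let $u$ be a normalized solution in $B_{3/2}$ and $x\in B_{3/4}$. Taking $\phi=\varrho_\eps(x-\cdot)$ in \eqref{weak}, we see that $u^\eps(x,\cdot)$ is absolutely continuous on $I_0$, with
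\begin{equation}\label{ode}
\partial_tu^\eps(x,t)=-\E\big(u(\cdot,t),\varrho_\eps(x-\cdot)\big).
\end{equation}

We also fix a smooth function $\eta:\R^N\times I_0\to[0,1]$ such that
\[
\eta=1\ \text{ on } B_{1/2}\times[-1/4,0],\qquad \eta(x,t)=0\ \text{ if } |x|\ge 3/4\text{ or } t=-1/2 .
\]
Finally, let $\mathcal K=[-1,1]^2\times[0,1]$. Its coordinates are also denoted by $(u,v,\eta)$, and $\Phi_u,\Phi_v,\Phi_\eta$ are the partial derivatives of a function $\Phi$ on $\mathcal K$.

\begin{lm}[Chain rule]\label{lm:chain}
Let $\Phi\in C^1(\mathcal K)$ vanish for $\eta=0$, and let $\Phi_u,\Phi_v$ be Lipschitz. If $u,v$ are normalized solutions in $B_{3/2}$, then for every $T\in I_0$
\begin{equation}\label{chain}
\int\Phi\,dx\,\Big|_{t=T}+\int_{-1/2}^T\big(\E(u,\Phi_u)+\E(v,\Phi_v)\big)\,dt=\int_{-1/2}^T\int\Phi_\eta\,\partial_t\eta\,dx\,dt,
\end{equation}
where $\Phi$ and its derivatives are evaluated at $(u,v,\eta)(x,t)$.
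\end{lm}

\begin{proof}
Put $\psi_\eps=\Phi_u(u^\eps,v^\eps,\eta)$ and $\chi_\eps=\Phi_v(u^\eps,v^\eps,\eta)$. These functions are bounded and vanish outside $B_{3/4}$. By \eqref{ode}, \eqref{bound} and Fubini's theorem,
\[
\int\psi_\eps\,\partial_tu^\eps\,dx=-\E\big(u,(\psi_\eps)^\eps\big),\qquad \int\chi_\eps\,\partial_tv^\eps\,dx=-\E\big(v,(\chi_\eps)^\eps\big).
\]
Hence the ordinary chain rule gives \eqref{chain} with $\Phi,\Phi_\eta$ evaluated at $(u^\eps,v^\eps,\eta)$, and with $(\psi_\eps)^\eps,(\chi_\eps)^\eps$ in place of $\Phi_u,\Phi_v$.

Let $\eps\to0$. For every $t\in I_0$ we have $u^\eps\to u$ and $v^\eps\to v$ boundedly and a.e.\ in $B_1$. Thus the first and last integrals converge, and $(\psi_\eps)^\eps\to\Phi_u(u,v,\eta)$ in $L^p(\R^N\times I_0)$. Since $\Phi_u$ is Lipschitz and $\psi_\eps=0$ outside $B_{3/4}$, Minkowski's inequality gives
\[
\|(\psi_\eps)^\eps\|_{W^{s,p}(\R^N)}\le C\,\|\psi_\eps\|_{W^{s,p}(B_1)}\le C\,\big(1+[u]_{W^{s,p}(B_{5/4})}+[v]_{W^{s,p}(B_{5/4})}\big),
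\]
with $C$ depending on $\Phi$ but not on $\eps$ or $t$. Therefore $(\psi_\eps)^\eps$ also converges weakly in $L^p(I_0;W^{s,p}(\R^N))$. These functions vanish outside $B_1$, so \eqref{bound} lets us pass to the limit in $\int_{-1/2}^T\E(u,(\psi_\eps)^\eps)\,dt$. The term with $v$ is identical.
\end{proof}

\section{An energy estimate for two solutions}\label{sec:energy}

Fix $q\ge2$ and put $r=p+q-2$. For $\Lambda\ge1$ we define the following functions on $\mathcal K$:
\[
\zeta=\eta^p,\qquad w=v-u,\qquad W=\zeta\,w,\qquad H=\Lambda+u^2+v^2,\qquad \Phi=H\,|W|^q .
\]
Note that $|W|\le2\zeta$ and $\Lambda\le H\le3\Lambda$, and that
\begin{equation}\label{partials}
\Phi_u=-G+2u\,|W|^q,\qquad \Phi_v=G+2v\,|W|^q,\qquad\text{where }\ G=q\,\zeta H\,J_q(W).
\end{equation}
In particular, $\Phi$ satisfies the assumptions of Lemma \ref{lm:chain}.

The heart of the proof is an inequality between real numbers. Given two points of $\mathcal K$, we write $f_1,f_2$ for the values of a function $f$ at these points, and $Df=f_1-f_2$. Thus
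\begin{equation}\label{leibniz}
D(fg)=f_2\,Dg+g_1\,Df .
\end{equation}

\begin{lm}\label{lm:point}
There are $\Lambda\ge1$ and $c,C>0$, depending only on $p$ and $q$, such that for any two points of $\mathcal K$
\begin{equation}\label{point}
E:=J_p(Du)\,D\Phi_u+J_p(Dv)\,D\Phi_v\ \ge\ c\,|DW|^r-C\,|D\eta|^p\,\max\{|W_1|,|W_2|\}^{q-1}.
\end{equation}
\end{lm}

\begin{proof}
Exchanging the points changes neither side, so we may assume that $M:=|W_1|\ge|W_2|$. If $M=0$, both sides vanish. Hence we assume that $0<M\le2\eta_1^p$, and we put $\theta=|D\eta|/\eta_1$.

\smallskip\noindent
{\bf Case 1: $\theta\le1/2$.} Until $\Lambda$ is chosen, the constants do not depend on it. Set
\[
S=\max\{|Du|,|Dv|\},\qquad X=\zeta_2\,Dw,\qquad Y=S\,M,\qquad Z=\theta\,M .
\]
Since $\eta_1/2\le\eta_2\le3\eta_1/2$, we have $|D\zeta|\le C\,\theta\,\min\{\zeta_1,\zeta_2\}$. Also $|DH|\le4S$. So \eqref{leibniz} gives
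\begin{equation}\label{small}
|DW-X|=|w_1\,D\zeta|\le C\,Z,\qquad |D(\zeta H)|\le C\,\zeta_2\,(S+\Lambda\,\theta).
\end{equation}
By \eqref{partials}, $E=E'+E''$, where
\[
E'=\big(J_p(Dv)-J_p(Du)\big)\,DG,\qquad E''=2J_p(Du)\,D(u|W|^q)+2J_p(Dv)\,D(v|W|^q).
\]

By \eqref{mv}, $J_p(Dv)-J_p(Du)=\kappa\,Dw$ and $D(J_q(W))=\kappa'\,DW$, with $\kappa$ comparable to $S^{p-2}$ and $\kappa'$ comparable to $M^{q-2}$. Using \eqref{leibniz} and then \eqref{small}, we find
\[
\begin{split}
E'&=q\,\kappa\,\kappa'\,H_2\,X\,DW+q\,\kappa\,J_q(W_1)\,Dw\,D(\zeta H)\\
&\ge S^{p-2}M^{q-2}\,\big[c\,\Lambda X^2-C\,\Lambda\,|X|\,Z-C\,|X|\,Y\big].
\end{split}
\]
Next, $D(u|W|^q)=M^q\,Du+u_2\,D(|W|^q)$, and likewise for $v$. Moreover,
\[
\big|D(|W|^q)\big|\le q\,M^{q-1}|DW|\le C\,M^{q-1}(|X|+Z).
\]
As $|Du|^p+|Dv|^p\ge S^p$, it follows that
\[
E''\ge S^{p-2}M^{q-2}\,\big[2\,Y^2-C\,Y\,(|X|+Z)\big].
\]
Adding the two bounds, we get constants $c_0,C_0>0$ independent of $\Lambda$ such that
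\[
E\ge S^{p-2}M^{q-2}\,\big[c_0\,\Lambda X^2+2\,Y^2-C_0\,|X|\,Y-C_0\,YZ-C_0\,\Lambda\,|X|\,Z\big].
\]
We now fix $\Lambda\ge1$ with $c_0\Lambda\ge2+C_0^2/2$. By Young's inequality, the bracket is at least $X^2+Y^2-C_1Z^2$, where $C_1=C_0^2\,(2+\Lambda^2)/4$. Thus
\[
E\ge S^{p-2}M^{q-2}X^2+M^q\,S^{p-2}\,(S^2-C_1\theta^2).
\]
The last term is negative only if $S^2<C_1\theta^2$, so it is always at least $-C_1^{p/2}\theta^pM^q$. For the first term, note that $|X|\le2S$, and that $|X|\le C M$ by \eqref{small}. Hence
\[
S^{p-2}M^{q-2}X^2\ge c\,|X|^r\ge c\,|DW|^r-C\,Z^r\ge c\,|DW|^r-C\,\theta^pM^q ,
\]
where we used $r\ge\max\{p,q\}$, $\theta\le1$ and $M\le2$. Finally, $M\le2\eta_1^p$ gives $\theta^pM^q\le2|D\eta|^pM^{q-1}$, and \eqref{point} follows.

\smallskip\noindent
{\bf Case 2: $\theta>1/2$.} Now $\eta_1,\eta_2\le3|D\eta|$, so $\zeta_1,\zeta_2\le C|D\eta|^p$. By \eqref{partials} and $|W|\le2\zeta$, we have $|\Phi_u|+|\Phi_v|\le C\,\zeta\,|W|^{q-1}$. We also have $|DW|^r\le C M^q\le C\,\zeta_1M^{q-1}$. Therefore
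\[
|E|+|DW|^r\le C\,|D\eta|^pM^{q-1},
\]
which implies \eqref{point}.
\end{proof}

\begin{prop}\label{prop:energy}
Let $u,v$ be normalized solutions in $B_{3/2}$, and let $W=\eta^p\,(v-u)$. Then
\begin{equation}\label{energy}
\sup_{t\in I_0}\int|W|^q\,dx+\int_{I_0}\iint|W(x,t)-W(y,t)|^r\,d\mu\,dt\le C\int_{I_0}\int|W|^{q-1}\,dx\,dt .
\end{equation}
\end{prop}

\begin{proof}
Apply Lemma \ref{lm:chain} to $\Phi$, with $\Lambda$ given by Lemma \ref{lm:point}. We have
\[
\Phi\ge|W|^q,\qquad |\Phi_\eta|=p\,q\,\eta^{p-1}H\,|w|\,|W|^{q-1}\le C\,|W|^{q-1}.
\]
Next, use \eqref{point} at the points $(u,v,\eta)(x,t)$ and $(u,v,\eta)(y,t)$, and integrate against $\mu$. Since $\eta$ is bounded and Lipschitz and $0<s<1$, the integral $\int|\eta(x,t)-\eta(y,t)|^p\,|x-y|^{-N-sp}\,dy$ is bounded uniformly in $(x,t)$. Thus
\[
\E(u,\Phi_u)+\E(v,\Phi_v)\ge c\iint|W(x,t)-W(y,t)|^r\,d\mu-C\int|W|^{q-1}\,dx .
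\]
Inserting these bounds in \eqref{chain} gives \eqref{energy}.
\end{proof}

\section{Spatial H\"older regularity}\label{sec:space}

\begin{prop}\label{prop:space}
Let $u$ be a normalized solution in $B_2$ and let $0<\delta<\Theta$. For every $t\in[-1/4,0]$, the function $u(\cdot,t)$ has a continuous representative on $B_{1/2}$, and
\[
[u(\cdot,t)]_{C^\delta(B_{1/2})}\le C(N,s,p,\delta).
\]
\end{prop}

\begin{proof}
Put $\alpha=(\delta+\Theta)/2$, and fix $q\ge2$ so large that
\begin{equation}\label{choice}
\alpha\,(q-1)>\delta\,q+N .
\end{equation}
Recall that $r=p+q-2$ and $\zeta=\eta^p$. Let $\|\cdot\|$ be the norm of $L^r(\R^N\times I_0)$, and define
\[
\omega(h)=\|\zeta\,\delta_hu\|,\qquad h\in\R^N .
\]
Since $|u|\le1$, we have $\omega\le C$.

\smallskip\noindent
{\bf Step 1: Comparison with a translate.} Let $0<|h|\le1/2$. Then $v=u_h$ is a normalized solution in $B_{3/2}$. Put $w=\delta_hu$ and $W=\zeta w$. By H\"older's inequality, the right-hand side of \eqref{energy} is at most $C\,\omega(h)^{q-1}$. Hence Proposition \ref{prop:energy} and Lemma \ref{lm:transl} give
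\begin{equation}\label{two}
\sup_{t\in I_0}\int|W|^q\,dx\le C\,\omega(h)^{q-1},\qquad \|\delta_hW\|\le C\,|h|^{\frac{sp}{r}}\,\omega(h)^{\frac{q-1}{r}} .
\end{equation}

\smallskip\noindent
{\bf Step 2: Decay of $\omega$.} From $\delta_{2h}u=2w+\delta_hw$ and $\delta_hW=\zeta\,\delta_hw+w_h\,\delta_h\zeta$ we obtain
\[
2\,W=\zeta\,\delta_{2h}u-\delta_hW+w_h\,\delta_h\zeta .
\]
The last term has norm at most $C|h|$, so \eqref{two} yields
\[
2\,\omega(h)\le\omega(2h)+C\,|h|^{\frac{sp}{r}}\,\omega(h)^{\frac{q-1}{r}}+C\,|h| .
\]
The exponents $r/(q-1)$ and $r/(p-1)$ are conjugate, and $2-2^\alpha>0$. By Young's inequality, the middle term on the right is at most $(2-2^\alpha)\,\omega(h)+C\,|h|^{sp/(p-1)}$. Therefore $2^\alpha\omega(h)\le\omega(2h)+C|h|^\Theta$, that is,
\[
\frac{\omega(h)}{|h|^\alpha}\le\frac{\omega(2h)}{|2h|^\alpha}+C\,|h|^{\Theta-\alpha},\qquad 0<|h|\le1/2 .
\]
Let $k$ be the first integer with $|2^kh|>1/2$. Summing this inequality over $h,2h,\dots,2^{k-1}h$, we get
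\begin{equation}\label{decay}
\frac{\omega(h)}{|h|^\alpha}\le2^\alpha\,\omega(2^kh)+C\sum_{j=0}^{k-1}|2^jh|^{\Theta-\alpha}\le C .
\end{equation}

\smallskip\noindent
{\bf Step 3: Conclusion.} Let $t\in[-1/4,0]$. By \eqref{two} and \eqref{decay},
\[
\int_{B_{1/2}}|\delta_hu(x,t)|^q\,dx\le C\,|h|^{\alpha(q-1)},\qquad |h|\le1 ,
\]
the case $1/2<|h|\le1$ being clear from $|u|\le1$. Put $\sigma=\delta+N/q$. By \eqref{choice}, $\sigma q<\alpha(q-1)$. Hence $\sigma<1$ and
\[
[u(\cdot,t)]^q_{W^{\sigma,q}(B_{1/2})}\le C\int_{B_1}|h|^{\alpha(q-1)-\sigma q-N}\,dh\le C .
\]
The claim follows from \eqref{morrey}.
\end{proof}

\section{Regularity in time}\label{sec:time}

\begin{prop}\label{prop:time}
Let $u$ be a normalized solution in $B_2$, represented as in Proposition \ref{prop:space}, and let $0<\gamma<\Gamma$. For $x\in B_{1/4}$ and $t,\tau\in[-1/4,0]$,
\[
|u(x,t)-u(x,\tau)|\le C(N,s,p,\gamma)\,|t-\tau|^\gamma .
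\]
\end{prop}

\begin{proof}
For $0<\delta<\Theta$, put $\nu=sp-\delta\,(p-1)>0$. As $\delta\nearrow\Theta$,
\[
\nu\to\max\{0,\,sp-(p-1)\}<1,\qquad \frac{\delta}{\delta+\nu}\to\Gamma .
\]
So we can fix $\delta$ with $\nu<1$ and $\delta/(\delta+\nu)\ge\gamma$.

Let $x\in B_{1/4}$ and $0<\eps\le1/8$. Proposition \ref{prop:space} gives $|u(x,\cdot)-u^\eps(x,\cdot)|\le C\eps^\delta$ on $[-1/4,0]$. Together with $|u|\le1$, it also gives
\[
|u(y,t)-u(z,t)|\le C\,|y-z|^\delta\qquad\text{for a.e.\ } (y,z,t)\in B_{3/8}\times\R^N\times[-1/4,0].
\]
Since $\varrho_\eps(x-\cdot)$ is supported in $B_{3/8}$, it follows from \eqref{ode} that
\[
|\partial_tu^\eps(x,t)|\le C\iint\frac{|\varrho_\eps(y)-\varrho_\eps(z)|}{|y-z|^{N+\nu}}\,dy\,dz=C\,\eps^{-\nu}\,[\varrho]_{W^{\nu,1}(\R^N)}
\]
for a.e.\ $t\in[-1/4,0]$. The last seminorm is finite because $0<\nu<1$. Hence
\[
|u(x,t)-u(x,\tau)|\le C\,\eps^\delta+C\,\eps^{-\nu}\,|t-\tau| .
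\]
For $t\ne\tau$, the choice $\eps=\frac18\,|t-\tau|^{1/(\delta+\nu)}$ completes the proof.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\lambda=\mathcal M^{2-p}R^{sp}$, so that $\lambda\le R^{sp}$. For $\tau_1\in(T_0-R^{sp}/4,T_0]$, define
\[
\widetilde u(x,t)=\mathcal M^{-1}\,u(x_0+R\,x,\ \tau_1+\lambda\,t).
\]
By Remark \ref{oss:scaling}, $\widetilde u$ is a local weak solution in $B_2\times(-1,0]$. It is normalized, because $\tau_1+\lambda I_0\subset(T_0-R^{sp},T_0]$.

Apply Proposition \ref{prop:space} to $\widetilde u$ at $t=0$. Since the cylinder is arbitrary, $u(\cdot,\tau)$ has a continuous representative on $\Omega$ for every $\tau\in I$, and we use it from now on. For $x_1,x_2\in B_{R/4}(x_0)$ we obtain
\[
|u(x_1,\tau_1)-u(x_2,\tau_1)|\le C\,\mathcal M\left(\frac{|x_1-x_2|}{R}\right)^\delta .
\]
By symmetry we may assume that $T_0-R^{sp}/4<\tau_2\le\tau_1$. If $\tau_1-\tau_2\le\lambda/4$, Proposition \ref{prop:time} gives
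\[
|u(x_2,\tau_1)-u(x_2,\tau_2)|\le C\,\mathcal M\left(\frac{\tau_1-\tau_2}{\lambda}\right)^\gamma=C\,\mathcal M^{\gamma(p-2)+1}\left(\frac{\tau_1-\tau_2}{R^{sp}}\right)^\gamma .
\]
If $\tau_1-\tau_2>\lambda/4$, the same bound holds because the left-hand side is at most $2\mathcal M$. Adding the two estimates gives \eqref{estimate}.

Finally, every point of $\Omega\times I$ has a relative neighbourhood of the form $Q_{R/4,R^{sp}/4}(x_0,T_0)$ with $Q_{2R,2R^{sp}}(x_0,T_0)\Subset\Omega\times I$. Thus \eqref{estimate} implies the local H\"older continuity.
\end{proof}

\end{document}
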